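# Denominators as coordinates: short proofs of Fischler's theorems on Vasilyev and Sorokin integrals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fischler proved that a family of multiple integrals of Beukers–Vasilyev type equals a family of Sorokin type. We show that both are the same integral over a simplex, using only affine substitutions in one variable and the inversion $t\mapsto 1/t$. We also give a short proof of the second theorem of his note, on Rhin–Viola groups, including the determination of the groups. Both proofs are self-contained.

Throughout, $n\ge2$. Integrals of positive functions take values in $(0,\infty]$.

## 1. The main theorem

Put $D_k=1-x_1+x_1x_2-\dots+(-1)^kx_1\cdots x_k$, and define

$$
J=\int_{(0,1)^n}W\prod_{k=1}^n x_k^{a_k}(1-x_k)^{b_k}\,dx_k,
\qquad
W=\frac1{D_n\prod_{k=2}^nD_k^{c_k}}\prod_{\substack{1<k<n\\ k\text{ odd}}}\frac{D_{k-1}}{D_k},
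$$

$$
K=\int_{(0,1)^n}\frac{\prod_{k=1}^n y_k^{a_k}(1-y_k)^{B_k}}{\prod_{k=2}^n(1-y_1\cdots y_k)^{C_k+1}}\,dy_1\cdots dy_n .
$$

**Theorem A** (Fischler [F1, Théorème 2.1]). *Let $a_1,\dots,a_n,b_1,\dots,b_n,c_2,\dots,c_n$ be real. Put $\gamma_k=c_k+\dots+c_n$ and $a_{n+1}=0$. Let*

$$
B_1=b_1+a_2-\gamma_2,\qquad B_k=b_k\quad(k\ge2),\qquad
C_k=\begin{cases}a_k+b_k-\gamma_k&k\text{ even},\\ \gamma_k-a_{k+1}&k\text{ odd}.\end{cases}
$$

*Then $J=K$, whether finite or infinite.*

Fischler states this for integer exponents. Our $x_k,a_k,b_k$ are his $x_{n+1-k},a_{n+1-k},b_{n+1-k}$. For $n=3$, $a_k=b_k=c_3=N$ and $c_2=0$, the theorem says that Beukers' and Sorokin's integrals for $\zeta(3)$ are equal.

### Known proofs

I know of two methods.

**Birational substitution.** Fischler [F1], with details deferred to [F2], sets $x_k=y_k$ for odd $k$ and

$$
x_k=\frac{(1-y_1\cdots y_{k-1})\,y_k}{1-y_1\cdots y_k}\qquad\text{for even }k.
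$$

To verify the theorem this way, one shows that the map is a bijection of the cube, computes each $1-x_k$ and the Jacobian, proves a factorisation of every $D_k$ in the new variables, and collects exponents. This is the simplest earlier proof of the full theorem that I know.

**Series expansion.** Zlobin [Zl] independently treated integrals with the single denominator $D_n$, using recursions on the dimension that involve infinite series. Krattenthaler and Rivoal [KR] observed that his identity also follows by expanding both sides into the same multiple series.

Related identities appear in [RV3, V, P].

### What is new

The new step is to take the **ratios of consecutive denominators** as coordinates in $J$. They obey the same affine recurrence as the denominators of $K$, except that every second step is conjugated by $t\mapsto1/t$.

In these coordinates each $D_k$ is a monomial by definition, and the domain can be read off from the recurrence. So there is no multivariable map to guess, invert or differentiate, and no factorisation to prove. There are also no series and no convergence conditions. What remains is the formula $|1/s-1/t|=|s-t|/(st)$ and the addition of exponents.

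Composing our two coordinate systems recovers Fischler's map. The proof thus explains that map without using its formula.

Section 3 treats the other theorem of [F1]. It is independent of Section 2.

## 2. Proof of Theorem A

For fixed $s\ne1$, the affine substitution $t=1-x+xs$ turns the measure $x^{a_k}(1-x)^{b_k}\,dx$ on $(0,1)$ into the measure

$$
\omega_k(s,t)=\frac{|1-t|^{a_k}\,|t-s|^{b_k}}{|1-s|^{a_k+b_k+1}}\,|dt|
$$

on the interval between $s$ and $1$. For $s,t>0$, the formula $|1/s-1/t|=|s-t|/(st)$ gives

$$
\omega_k(1/s,1/t)=s^{a_k+1}\,t^{-a_k-b_k-2}\,\omega_k(s,t). \tag{1}
$$

Let $\Delta$ be the simplex $0=q_0<q_1<\dots<q_n<1$, with the measure $\Omega=\prod_{k=1}^n\omega_k(q_{k-1},q_k)$. We write both integrals on $\Delta$. The integrands are positive, so by Tonelli's theorem we may substitute one variable at a time, holding the earlier ones fixed.

**The integral $K$.** Put $q_k=1-y_1\cdots y_k$. Then $q_k=1-y_k+y_kq_{k-1}$, so

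$$
K=\int_\Delta q_1^{\,a_2-\gamma_2}\prod_{k=2}^nq_k^{-C_k-1}\;\Omega. \tag{2}
$$

**The integral $J$.** With $D_{-1}=0$ and $D_0=1$, we have

$$
D_k=(1-x_k)D_{k-1}+x_kD_{k-2}>0\qquad(k\ge1).
$$

Put $q_k=D_k/D_{k-1}$ for odd $k$, and $q_k=D_{k-1}/D_k$ for even $k$. Dividing the recurrence by $D_{k-1}$ gives

$$
q_k=1-x_k+x_kq_{k-1}\quad(k\text{ odd}),\qquad
\frac1{q_k}=1-x_k+\frac{x_k}{q_{k-1}}\quad(k\text{ even}).
$$

In both cases $q_k$ runs once through $(q_{k-1},1)$, so the domain is again $\Delta$. The measure $x_k^{a_k}(1-x_k)^{b_k}dx_k$ becomes $\omega_k(q_{k-1},q_k)$ for odd $k$, and $\omega_k(1/q_{k-1},1/q_k)$ for even $k$. Also $D_k=q_1q_2^{-1}q_3\cdots q_k^{\pm1}$.

By (1), $J$ is therefore the integral against $\Omega$ of a monomial. The exponent of $q_k$ in it is as follows.

| index | from (1) | from $W$ | total |
|---|---|---|---|
| $k=1$ | $a_2+1$ | $-\gamma_2-1$ | $a_2-\gamma_2$ |
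| $k$ even | $-a_k-b_k-2$ | $\gamma_k+1$ | $-C_k-1$ |
| $k$ odd, $1<k<n$ | $a_{k+1}+1$ | $-\gamma_k-2$ | $-C_k-1$ |
| $k=n$ odd | $0$ | $-\gamma_n-1$ | $-C_n-1$ |

This is the monomial in (2). Hence $J=K$. ∎

**Remark.** The same proof allows a parameter $0<z\le1$. Replace $x_1$ by $zx_1$ in each $D_k$, replace $y_1$ by $zy_1$ in each $1-y_1\cdots y_k$, and start from $q_0=D_{-1}=1-z$. The factor $(1-y_1)^{B_1}$ of $K$ then becomes $(1-y_1)^{b_1}(1-zy_1)^{a_2-\gamma_2}$.

## 3. The group theorem

### Statement

We now use Fischler's own indexing. Put $\delta_0=1$ and $\delta_k=1-x_k\delta_{k-1}$. For $p=(a_1,\dots,a_n,b_1,\dots,b_n,c)$, let

$$
L(p)=\int_{(0,1)^n}\delta_n^{-c-1}\prod_{k=1}^nx_k^{a_k}(1-x_k)^{b_k}\,dx_k .
$$

Let $\mathcal E$ be the lattice of integer vectors $p$ satisfying

$$
a_k+b_{k+1}=a_{k+2}+b_{k+2}\qquad(1\le k\le n-2), \tag{3}
$$

and also $a_2=b_1$ and $b_n=c$ if $n\ge4$. Let $G\subset\mathrm{GL}(\mathcal E)$ be generated by the following three maps. Coordinates not mentioned are fixed.

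- $\sigma$ exchanges $a_1$ with $b_2$, and $a_2$ with $b_1$.
- $\psi$ is given by $a'_k=a_{n+1-k}$, $\ b'_k=b_{n+2-k}$ for $k\ge2$, $\ b'_1=a_{n-1}+b_n-c$, and $c'=a_2+b_2-b_1$.
- $\phi$ exchanges $a_{n-1}$ with $c$, and adds $a_{n-1}-c$ to both $b_{n-1}$ and $b_n$.

Let $H$ be the hyperplane $\varepsilon_1+\dots+\varepsilon_5=0$ of $(\mathbb Z/2)^5$.

**Theorem B** (Fischler [F1, Théorème 3.2]). *The group $G$ is given by the table below. If $p\in\mathcal E$, $g\in G$, and both $L(p)$ and $L(gp)$ are finite, then $M(p)$ and $M(gp)$ are positive integers and*

$$
L(gp)/M(gp)=L(p)/M(p). \tag{4}
$$

*In particular, $L(gp)/L(p)$ is a nonzero rational number.*

| $n$ | $G$ | $M(p)$ |
|---|---|---|
| $2$ | $\mathfrak S_5$ | $a_1!\,a_2!\,b_1!\,b_2!\,(a_1+b_2-c)!$ |
| $3$ | $H\rtimes\mathfrak S_5$ | $a_1!\,a_2!\,a_3!\,b_1!\,b_2!\,b_3!\,(a_2+b_3-c)!\,(b_1+b_3-c)!$ |
| $4$ | $(\mathfrak S_3\times\mathfrak S_3)\rtimes\mathbb Z/2$ | $a_2!\,a_3!\,b_3!$ |
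| $\ge5$ | $(\mathfrak S_3\times\mathfrak S_3)\rtimes\mathbb Z/2$ | $a_2!\,b_3!\,a_{n-1}!\,b_{n-1}!$ |

The arXiv version of [F1] omits the finiteness hypothesis, but it is necessary. For example, take $n=2$, $a_k=b_k=0$ and $c=-1$. Then $L(p)=1$ and $L(\phi p)=\infty$.

### Earlier work

The cases $n=2,3$ are due to Rhin and Viola [RV1, RV2]. Zudilin [Zu] obtained an $\mathfrak S_{n+2}$ symmetry under condition (3) by identifying $L$ with a very-well-poised series. His proof uses Barnes integrals and Dougall's theorem. The proof in [KR] uses an identity of Andrews.

We borrow Zudilin's parameters, up to shifts and order, but we do not use his theorem. The treatment of $\sigma$ and $\phi$ in Step 2 is the usual one, and the five forms used for $n=2$ are those of [RV1]. The map $\rho$ below is the classical Cremona reflection (see [DI]). For Weyl groups of type $D_5$ as hypergeometric symmetry groups, see [BRS].

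The simplification has three parts. One reduction of the generators serves for all $n$. Taking the $\delta_k$ as coordinates makes $\psi$ a visible symmetry. Finally, proving (4) near $p=0$ and continuing along a ray avoids any study of convergence at the intermediate points of a word in the generators.

### Step 1. The group

Put $h=a_1+a_2+b_2$, $\ a_0=h-a_1-b_1$ and $a_{n+1}=c$. Then (3) says that

$$
b_k=h-a_{k-1}-a_k\qquad(1\le k\le n).
$$

Define $b_{n+1}$ by the same formula, and use $(h;a_0,\dots,a_{n+1})$ as coordinates. They are free for $n\le3$. For $n\ge4$ the remaining conditions are

$$
h=a_0+a_1+a_2=a_{n-1}+a_n+a_{n+1}.
$$

Let permutations of $\{0,\dots,n+1\}$ act on the $a_i$ and fix $h$. Put

$$
d=h-a_0-a_1-a_2,\qquad e=2h-\sum_{i=0}^{n+1}a_i .
$$

Let $\rho$ add $d$ to each of $h,a_0,a_1,a_2$. It is an involution, it commutes with $\mathfrak S_{\{0,1,2\}}$, and it sends $e$ to $e-d$. The generators now read

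$$
\psi:\ a_i\leftrightarrow a_{n+1-i},\qquad \phi=(n-1\ \ n+1),\qquad \sigma=(0\ 1)\,\rho .
$$

Since $\psi\phi\psi=(0\ 2)$ and $\sigma(0\ 2)\sigma=(1\ 2)$, we get

$$
G=\langle\,\mathfrak S_{\{0,1,2\}},\ \mathfrak S_{\{n-1,n,n+1\}},\ \psi,\ \rho\,\rangle .
$$

Suppose $n\ge4$. Then $\rho$ is trivial on $\mathcal E$, and the two triples are disjoint and exchanged by $\psi$. The $a_i$ are distinct linear forms on $\mathcal E$, so the permutations act faithfully. Hence $G\cong(\mathfrak S_3\times\mathfrak S_3)\rtimes\mathbb Z/2$.

Suppose $n\le3$. Then the triples overlap and cover all indices, so $G=\langle\mathfrak S_{n+2},\rho\rangle$.

- For $n=2$, the five forms $h-a_0,\dots,h-a_3,\ e$ are linearly independent. The group $\mathfrak S_4$ permutes the first four and fixes $e$. Since $e=h-a_3+d$, the map $\rho$ acts as the transposition of the last two. Hence $G\cong\mathfrak S_5$.

- For $n=3$, put $v_i=2a_i+e-h$ for $0\le i\le4$. Since $\sum v_i=3e-h$, these forms and the $G$-invariant form $h+e$ are coordinates over $\mathbb Q$. The group $\mathfrak S_5$ permutes the $v_i$. The map $\rho$ fixes $v_0,v_1,v_2$. It sends $(v_3,v_4)$ to $(-v_4,-v_3)$, because $v_3+v_4=2d$. So $G$ is the group of signed permutations with an even number of sign changes, which is $H\rtimes\mathfrak S_5$.

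### Step 2. The generators

We now allow $p\in\mathcal E\otimes\mathbb R$, with $x!=\Gamma(x+1)$.

**The factor $M$.** For $n=2$, the last factor of $M$ is $b_3!$. For $n=3$, the last two are $b_4!\,e!$. The map $\psi$ reverses the lists $(a_1,\dots,a_n)$ and $(b_1,\dots,b_{n+1})$ and fixes $e$, so it preserves $M$.

The map $\sigma$ also preserves $M$. For $n\ge4$ it fixes every factor. For $n\le3$ it permutes $a_1,a_2,b_1,b_2$ and fixes $a_3,b_3$, and for $n=3$ it exchanges $b_4$ and $e=b_4+d$.

The map $\phi$ exchanges $b_n$ and $b_{n+1}$, and it fixes every other factor of $M/(a_{n-1}!\,b_{n-1}!)$. So it preserves this quotient.

**The identity $L(\sigma p)=L(p)$.** Substitute $(x_1,x_2)\mapsto(1-x_2,1-x_1)$. This fixes $\delta_2$, and hence $\delta_n$.

**The identity $L(\psi p)=L(p)$.** Take $t_k=\delta_k$ $(1\le k\le n)$ as variables, and put $t_0=t_{n+1}=1$. Since $x_k=(1-t_k)/t_{k-1}$, we obtain

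$$
L(p)=\int\ \prod_{k=1}^{n+1}(t_{k-1}+t_k-1)^{b_k}\ \prod_{k=1}^n\frac{\bigl(t_k(1-t_k)\bigr)^{a_k}\,dt_k}{t_k^{\,h+1}} .
$$

The domain is the part of $(0,1)^n$ where all $t_{k-1}+t_k>1$. Now reverse the order of the variables.

**The map $\phi$.** Let $u,w>0$ and $a,c,m-a,m-c>-1$. For $w<u$, the binomial series and the beta integral give Euler's formula

$$
\frac{u^{c+1}}{a!\,(m-a)!}\int_0^1\frac{x^a(1-x)^{m-a}}{(u+wx)^{c+1}}\,dx
=\sum_{j\ge0}\frac{(a+j)!\,(c+j)!}{a!\,c!\,j!\,(m+j+1)!}\Bigl(-\frac wu\Bigr)^j .
$$

So the left side is symmetric in $a$ and $c$. By analyticity in $w$, the symmetry holds for all $w>0$. Apply it with

$$
x=x_{n-1},\quad a=a_{n-1},\quad m=a_{n-1}+b_{n-1},\quad u=1-x_n,\quad w=x_n\delta_{n-2},
$$

so that $u+wx=\delta_n$. Exchanging $a$ and $c$ produces the factor $u^{a-c}$, which is the required change in $b_n$. Thus $\phi$ preserves $L/(a_{n-1}!\,b_{n-1}!)$ for $p$ near $0$.

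All three generators therefore preserve $L/M$ near $0$. As $G$ is finite, (4) holds for every $g\in G$ and all sufficiently small real $p$.

### Step 3. Continuation along a ray

With the convention $x_0=0$, we have

$$
1\ge\delta_n\ge(1-x_n)+x_nx_{n-1}(1-x_{n-2})\ge\sqrt{(1-x_n)\,x_nx_{n-1}(1-x_{n-2})}. \tag{5}
$$

Hence $L(0)<\infty$.

Let $p\in\mathcal E$ with $L(p)<\infty$. We can write $L(\lambda p)=\int f^\lambda\,dx/\delta_n$ for a positive function $f$. On the strip $0\le\operatorname{Re}\lambda\le1$ we have $|f^\lambda|\le1+f$. Since $1/\Gamma$ is entire, $L(\lambda p)/M(\lambda p)$ is continuous on this strip and holomorphic inside it.

If $L(gp)<\infty$, the same holds with $gp$ in place of $p$. By Step 2 the two functions agree for small $\lambda>0$. They therefore agree at $\lambda=1$, which is (4).

It remains to check that the arguments of the factorials are nonnegative when $L(p)<\infty$. By (5), $\delta_n$ is positive in the interior of each facet of the cube. Convergence therefore forces the integers $a_k,b_k$ $(1\le k\le n)$ to be nonnegative. The same applies to $\psi p$ and $\psi\sigma p$, since $\sigma$ and $\psi$ preserve $L$. This covers the remaining arguments, which are $b_{n+1}(p)=b_1(\psi p)$ and, for $n=3$, $e(p)=b_1(\psi\sigma p)$. So $M(p)$ is a positive integer, and likewise $M(gp)$. ∎

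## References

These are cited for credit and comparison only. No result from them is used in the proofs.

- **[BRS]** F. J. van de Bult, E. M. Rains, J. V. Stokman, *Properties of generalized univariate hypergeometric functions*, arXiv:math/0607250.
- **[DI]** I. V. Dolgachev, V. A. Iskovskikh, *Finite subgroups of the plane Cremona group*, arXiv:math/0610595.
- **[F1]** S. Fischler, *Formes linéaires en polyzêtas et intégrales multiples*, C. R. Acad. Sci. Paris, Sér. I 335 (2002), 1–4. Theorem numbers refer to arXiv:math/0202064.
- **[F2]** S. Fischler, *Groupes de Rhin-Viola et intégrales multiples*, J. Théor. Nombres Bordeaux 15 (2003), 479–534.
- **[KR]** C. Krattenthaler, T. Rivoal, *An identity of Andrews, multiple integrals, and very-well-poised hypergeometric series*, arXiv:math/0312148.
- **[P]** A. Podolskiy, *Identities for multiple integrals*, Math. Notes 98 (2015), 624–630.
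- **[RV1]** G. Rhin, C. Viola, *On a permutation group related to $\zeta(2)$*, Acta Arith. 77 (1996), 23–56.
- **[RV2]** G. Rhin, C. Viola, *The group structure for $\zeta(3)$*, Acta Arith. 97 (2001), 269–293.
- **[RV3]** G. Rhin, C. Viola, *Multiple integrals and linear forms in zeta-values*, Funct. Approx. Comment. Math. 37 (2007), 429–444.
- **[V]** C. Viola, *On the equivalence of Beukers-type and Sorokin-type multiple integrals*, Fundam. Prikl. Mat. 16:5 (2010), 49–59.
- **[Zl]** S. A. Zlobin, *On some integral identities*, Russian Math. Surveys 57 (2002), 617–618. Our description of its method follows [KR].
- **[Zu]** W. Zudilin, *Multiple-integral representations of very-well-poised hypergeometric series*, arXiv:math/0206177; an extract from *Well-poised hypergeometric service for diophantine problems of zeta values*, J. Théor. Nombres Bordeaux 15 (2003), 593–626.
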